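# Information theoretic limits of learning a sparse rule, one sample at a time

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider generalized linear models with Gaussian design and a sparse signal. Luneau, Macris and Barbier proved a variational formula for the mutual information per sample when the fraction of nonzero components is of order $n^{-\lambda}$ with $\lambda<1/9$. We give a short, self-contained proof of their theorem. The samples are exchanged one at a time for Gaussian side information. Overlap concentration follows from the Gaussian maximum-entropy inequality, and the interpolation path is selected by the pigeonhole principle. The resulting error bound is smaller than the original one and does not depend on the sampling rate. It vanishes whenever the expected number of nonzero components diverges, so the formula holds for every $\lambda<1$.

## 1 Introduction

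In many high-dimensional Bayesian problems, the mutual information between signal and data is given to leading order by a low-dimensional variational formula. The singularities of this formula locate the intrinsic barriers to estimation and learning. For generalized linear models, the formula was proved by Barbier, Krzakala, Macris, Miolane and Zdeborová [2] when the sparsity and the number of samples are proportional to the dimension. Sublinear regimes are also of interest, because linear regression displays an *all-or-nothing* transition there [3, 4]. Luneau, Macris and Barbier [1] established the variational formula in such a regime for general activation functions.

Let us outline the setting. A signal $\mathbf X^*\in\mathbb R^n$ has independent entries, of which $k=\rho n$ are nonzero on average. We see $m$ noisy labels $\varphi(\boldsymbol\Phi\mathbf X^*/\sqrt k)$, where $\boldsymbol\Phi$ is a known Gaussian matrix. We prove that the variational formula of [1] gives $I(\mathbf X^*;\mathbf Y|\boldsymbol\Phi)/m$ up to an error $Ck^{-1/9}$, for all $n$, $m$ and $\rho$ (Theorem 1). This contains the main theorem of [1], including its rate. We then deduce the explicit limit for discrete priors in the whole sublinear range (Theorem 2).

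The proofs in [1, 2] use the adaptive interpolation method [5]. They deform all samples simultaneously, along the solution of a two-dimensional differential equation. They then control the Jacobian of its flow, prove overlap concentration from second derivatives of the free entropy, and exchange the order of two optimizations. In the proportional regime, Chen and Xia [6] replace the flow by a uniqueness theory for a Hamilton–Jacobi equation in two space variables, following Mourrat [7]. Our argument needs none of these steps. It has a single continuous parameter, and its sum rule is a telescoping sum.

Several of its ingredients come from earlier work.

- The adaptive choice of the path, the sum rule and the two matching bounds follow the scheme of [5, 2]. The variance bound for the free entropy uses the same inequalities as [1, 2].
- The information gained from one more sample is the central quantity in the analysis of the linear model by Reeves and Pfister [8]. Comparing a fresh sample with a scalar Gaussian model goes back to Talagrand's work on the perceptron [9].
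- Barbier, Chan and Macris [10] remove observations one at a time along an adaptive path on sparse graphs. Closest to our interpolation are the recent works [11, 12], which exchange patterns for a Gaussian field in perceptron models. They treat non-Bayesian models in the proportional regime, using cascades and Ghirlanda–Guerra identities.
- Reeves [13] gives an information-theoretic approach to overlap concentration. The log-determinant bound is used in a related context by El Alaoui and Montanari [14].

What we add is a finite-difference overlap bound (Lemma 4) and the pigeonhole selection of the path that it makes possible (Proposition 1).

Section 2 states the results and Section 3 outlines the argument. Appendices A–D contain the full proof of Theorem 1, and Appendix E proves Theorem 2. No result of [1] or [2] is used.

## 2 Problem setting and main results

### 2.1 Generalized linear estimation of sparse signals

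Let $n,m\ge1$ and $\rho\in(0,1]$, and set $k:=\rho n$ and $\alpha:=m/n$. Let $P_0$ be a probability distribution on $\mathbb R$ with second moment $\nu$. The entries of $\mathbf X^*\in\mathbb R^n$ are i.i.d. with law $P_{0,n}:=\rho P_0+(1-\rho)\delta_0$. Given a measurable function $\varphi:\mathbb R\times\mathbb R^{k_A}\to\mathbb R$ and $\Delta>0$, the data are

$$Y_\mu=\varphi\Big(\frac{(\boldsymbol\Phi\mathbf X^*)_\mu}{\sqrt k},\mathbf A_\mu\Big)+\sqrt\Delta\,Z_\mu,\qquad 1\le\mu\le m.$$

The $\mathbf A_\mu$ are i.i.d. with law $P_A$, the $Z_\mu$ are i.i.d. $\mathcal N(0,1)$, and $\mathbf X^*,\boldsymbol\Phi,\mathbf A,\mathbf Z$ are independent. We write $P_{\rm out}(\cdot|u)$ for the density of $\varphi(u,\mathbf A_1)+\sqrt\Delta Z_1$.

### 2.2 Asymptotic mutual information

The formula involves two scalar channels. Let $X^*\sim P_{0,n}$ and $V,W,Z\sim\mathcal N(0,1)$ be independent. For $r\ge0$ and $q\in[0,\nu]$, define

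$$I_{P_{0,n}}(r):=I(X^*;\sqrt rX^*+Z),\qquad I_{P_{\rm out}}(q,\nu):=I(W;Y^{(q)}|V),$$

where $Y^{(q)}\sim P_{\rm out}(\cdot|\sqrt q\,V+\sqrt{\nu-q}\,W)$. The replica-symmetric potential is

$$i_{\rm RS}(q,r;\alpha,\rho):=\frac1\alpha I_{P_{0,n}}\Big(\frac\alpha\rho r\Big)+I_{P_{\rm out}}(q,\nu)-\frac{r(\nu-q)}2 .$$

**Theorem 1 (Mutual information at any sparsity and sampling rate).** *Assume that:*

- *(H1) $P_0$ is supported in $[-S,S]$.*
- *(H2) $\varphi$ is bounded, and its first two derivatives $\partial_x\varphi,\partial_{xx}\varphi$ in the first argument exist and are bounded and continuous.*
- *(H3) The entries of $\boldsymbol\Phi$ are i.i.d. $\mathcal N(0,1)$.*

*Then for all $n,m\ge1$ and $\rho\in(0,1]$, the error*

$$\mathcal E:=\bigg|\frac{I(\mathbf X^*;\mathbf Y|\boldsymbol\Phi)}m-\inf_{q\in[0,\nu]}\,\sup_{r\ge0}\,i_{\rm RS}(q,r;\alpha,\rho)\bigg|$$

*satisfies*

$$\text{(a)}\quad \mathcal E\le C\min(m,k)^{-1/8},\qquad\qquad\text{(b)}\quad\mathcal E\le Ck^{-1/9}.$$

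*Here $C$ is a polynomial in $\big(S,\|\varphi/\sqrt\Delta\|_\infty,\|\partial_x\varphi/\sqrt\Delta\|_\infty,\|\partial_{xx}\varphi/\sqrt\Delta\|_\infty\big)$ with universal positive coefficients.*

Theorem 1 of [1] has the same hypotheses. It takes $\rho_n=\Theta(n^{-\lambda})$ with $\lambda\in[0,1/9)$ and $\alpha_n=\gamma\rho_n|\ln\rho_n|$. Its conclusion is

$$\mathcal E\le\frac{\sqrt{C'}\,|\ln n|^{1/6}}{n^{1/12-3\lambda/4}},\tag{1}$$

with $C'$ a polynomial in the four quantities above, $\lambda$ and $\gamma$. The bound is to be read for $n\geq2$, since $\ln1=0$.

To recover it, let $c>0$ satisfy $\rho_n\ge cn^{-\lambda}$. Then (b) gives $\mathcal E\le Cc^{-1/9}n^{-(1-\lambda)/9}$. Since $(1-\lambda)/9>1/12-3\lambda/4$, inequality (1) holds with $C'=4c^{-2/9}C^2$. For a fixed $\gamma$, part (a) already implies (1). Part (b) serves only to keep the constant bounded as $\gamma\to0$.

### 2.3 Specialization to discrete priors

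**Theorem 2 (Discrete priors with finite support).** *Assume (H2) and (H3). Let $X\sim P_0$ be supported in $\{\pm v_1,\dots,\pm v_K\}$, where $0<v_1<\dots<v_K<v_{K+1}:=+\infty$. Suppose that $\rho_n\to0$, $n\rho_n\to\infty$ and $\alpha_n=\gamma\rho_n|\ln\rho_n|$ with $\gamma>0$. Then*

$$\lim_{n\to\infty}\frac{I(\mathbf X^*;\mathbf Y|\boldsymbol\Phi)}{m_n}=\min_{1\le l\le K+1}\bigg\{I_{P_{\rm out}}\big(\mathbb E[X^2\mathbf 1_{\{|X|\ge v_l\}}],\nu\big)+\frac{\mathbb P(|X|\ge v_l)}\gamma\bigg\}.$$

This is Theorem 2 of [1] without the restriction $\lambda<1/9$. For $K=1$ the limit is $\min\{I_{P_{\rm out}}(0,\nu),1/\gamma\}$, whose singularity at $\gamma_c=1/I_{P_{\rm out}}(0,\nu)$ is the all-or-nothing threshold of [1]. We do not revisit the separate statement of [1] on the minimum mean-square error (MMSE).

## 3 Overview of the proof of Theorem 1

**1. Interpolating estimation problem.** Keep $j$ samples and add a Gaussian observation of the signal with strength $t$. Let $I_j(t)$ be the mutual information and $e_j(t)$ the MMSE. Raising $t$ by $s$ gains about $se_j(t)/2$ in information. If the overlap concentrates, one more sample gains about $J(e_j(t))$, where $J(e):=I_{P_{\rm out}}(\nu-e,\nu)$.

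**2. Fundamental sum rule.** Remove the samples one by one, raising $t$ each time. The differences between the two gains add up to an expression for $I_m(0)$ in terms of $I_0$ and $J$. Constant steps give the upper bound, and the steps $2J'(e_j(t))$ give the lower bound.

**3. Controlling the remainder.** The overlap concentrates wherever $e_j$ drops little between $t$ and $t+\delta$. Paths that start $\delta$ apart stay at least $\delta$ apart, and the total drop of $e_j$ is at most $\nu$. Among $N$ such paths, one therefore meets an average drop of at most $\nu/N$.

## Appendix A. Proof of Theorem 1

Dividing the labels by $\sqrt\Delta$, we may assume $\Delta=1$. We abbreviate $P:=P_{\rm out}$. The letter $C$ denotes a polynomial as in Theorem 1, which may change from line to line. Note that $\nu\le S^2$.

We use the following standard facts, in which $X$ is a bounded random vector and $Z$ is an independent standard Gaussian vector.

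- **I-MMSE [15].** The derivative of $I(X;\sqrt tX+Z)$ in $t$ is $\frac12\mathrm{mmse}(t)$, where $\mathrm{mmse}(t):=\mathbb E\|X-\mathbb E[X|\sqrt tX+Z]\|^2$ is nonincreasing. For scalar $X$, we have $\mathrm{mmse}'(t)=-\mathbb E[\operatorname{Var}(X|\sqrt tX+Z)^2]$ [16]. The latter identity is used only in Appendix A.4.
- **Maximum entropy [17].** If $X$ has covariance $\Sigma$, then $I(X;\sqrt tX+Z)\le\frac12\ln\det(\mathrm{Id}+t\Sigma)$.
- **Efron–Stein and Poincaré [18].** A square-integrable function $f$ of independent variables satisfies $\operatorname{Var}f\le\sum_i\mathbb E\operatorname{Var}_if$, where $\operatorname{Var}_i$ is the variance in the $i$-th variable alone. For $f$ of class $\mathcal C^1$, we have $\operatorname{Var}f(Z)\le\mathbb E\|\nabla f(Z)\|^2$.

### A.1 Interpolating estimation problem

Let $\xi:=\mathbf X^*/\sqrt k$, so that $\mathbb E\|\xi\|^2=\nu$ and $|\xi_i|\le S/\sqrt k$. Let $\phi_\mu$ be the rows of $\boldsymbol\Phi$. For an integer $j\ge0$ and a real $t\ge0$, the observations $\mathcal D_j(t)$ consist of

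$$(\phi_\mu,Y_\mu)_{\mu\le j}\qquad\text{and}\qquad\widetilde Y=\sqrt t\,\xi+\widetilde Z,$$

where $\widetilde Z$ is an independent standard Gaussian vector. The posterior law of $\xi$ is normalized by

$$\mathcal Z_j(t):=\int dP_\xi(x)\,\exp\Big(\sqrt t\,x\cdot\widetilde Y-\frac t2\|x\|^2\Big)\prod_{\mu\le j}P(Y_\mu|\phi_\mu\cdot x).$$

Define

$$I_j(t):=I(\xi;\mathcal D_j(t)),\qquad e_j(t):=\mathbb E\big\|\xi-\mathbb E[\xi|\mathcal D_j(t)]\big\|^2\in[0,\nu].$$

Apply the I-MMSE relation conditionally on the samples. It shows that $e_j$ is nonincreasing and that

$$I_j(t+s)-I_j(t)=\frac12\int_t^{t+s}e_j(t')\,dt'.\tag{2}$$

We have $I_m(0)=I(\mathbf X^*;\mathbf Y|\boldsymbol\Phi)$ and $I_0(t)=nI_{P_{0,n}}(t/k)$. With $J(e):=I_{P_{\rm out}}(\nu-e,\nu)$, the variational formula of Theorem 1 is therefore

$$F_m:=\inf_{e\in[0,\nu]}\,\sup_{r\ge0}\Big\{\frac{I_0(mr)}m+J(e)-\frac{re}2\Big\}.\tag{3}$$

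Taking $r=0$ and $e=\nu$ in turn gives $0\le F_m\le J(\nu)$. Both $J(\nu)$ and $I_m(0)/m$ are at most the channel capacity $\frac12\ln(1+\|\varphi\|_\infty^2)$. The theorem is thus trivial for $k<1$, and we assume $k\ge1$.

We need four lemmas, which are proved in Appendices B–D. For a compactly supported probability measure $\pi$ on a Euclidean space, let $\langle\cdot\rangle$ denote the average over independent $x,x'\sim\pi$. Set

$$\varepsilon_q(\pi):=\big\langle\big|\|x\|^2-\nu\big|\big\rangle+\big\langle(x\cdot x'-q)^2\big\rangle^{1/2}.$$

**Lemma 1 (Information in one sample).** *Let $X\sim\pi$, let $\phi$ be an independent standard Gaussian vector, and let $Y\sim P(\cdot|\phi\cdot X)$. For all $q\in[0,\nu]$,*

$$|I(X;Y|\phi)-I_{P_{\rm out}}(q,\nu)|\le C\varepsilon_q(\pi).$$

**Lemma 2 (Scalar channel).** *The function $J$ is nondecreasing, concave and $\frac L2$-Lipschitz on $[0,\nu]$, for some $L\le C$.*

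**Lemma 3 (Free entropy concentration).** *For all $j$ and $t$,*

$$\operatorname{Var}\ln\mathcal Z_j(t)\le C\Big(j+t+\frac{(j+t)^2}k\Big).$$

**Lemma 4 (Overlap concentration).** *Let $\pi$ be the posterior law of $\xi$ given $\mathcal D_j(t)$, and let $q=\nu-e_j(t)$. For $\delta>0$, set $d_j(t):=e_j(t)-e_j(t+\delta)$. Let $\sigma$ bound the standard deviations of $\ln\mathcal Z_j(t)$ and $\ln\mathcal Z_j(t+\delta)$. Then*

$$\mathbb E\,\varepsilon_q(\pi)\le C\Big(\sqrt{d_j(t)}+\frac1{\sqrt k}+\frac1{\sqrt\delta}+\frac\sigma\delta\Big).$$

### A.2 Fundamental sum rule

Fix $\theta:=\min(m,k)^{-1/8}\le1$.

**Proposition 1 (Sum rule).** *Let $s_0,\dots,s_{m-1}:[0,\infty)\to[0,L]$ be nondecreasing functions. There exist $t_1,\dots,t_m\ge0$ such that, with $r_j:=s_j(t_{j+1})$, $\hat e_j:=e_j(t_{j+1})$ and $\bar r:=\frac1m\sum_jr_j$,*

$$\bigg|\frac{I_m(0)}m-\frac{I_0(m\bar r)}m-\frac1m\sum_{j=0}^{m-1}\Big(J(\hat e_j)-\frac{r_j\hat e_j}2\Big)\bigg|\le C\theta.$$

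*Proof.* Let $\delta:=m\theta^3$ and $N:=\lceil\theta^{-2}\rceil$. Note that $\theta^{-5}\le\delta\le m$.

*One step.* Let $j<m$, $t\le(L+1)m$ and $s\in[0,L]$. By Lemma 3, we may take $\sigma=Cm\theta^4$ in Lemma 4. By the chain rule,

$$I_{j+1}(t)-I_j(t)=I(\xi;Y_{j+1}|\phi_{j+1},\mathcal D_j(t)).$$

Applying Lemma 1 to the posterior law, and then Lemma 4, we get

$$|I_{j+1}(t)-I_j(t)-J(e_j(t))|\le C\Big(\theta+\sqrt{d_j(t)}\Big).$$

Next, $e_j(t)-e_j(t+s)$ is at most $d_j(t)$ if $s\le\delta$, and at most $\nu s/\delta$ otherwise. Hence (2) gives

$$\Big|I_j(t+s)-I_j(t)-\frac{s\,e_j(t)}2\Big|\le\frac L2\Big(d_j(t)+\frac{\nu L}\delta\Big).$$

We combine the two estimates, using $d_j\le S\sqrt{d_j}$:

$$\Big|I_{j+1}(t)-I_j(t+s)-J(e_j(t))+\frac{s\,e_j(t)}2\Big|\le C\Big(\theta+\sqrt{d_j(t)}\Big).\tag{4}$$

*Choice of the path.* For $a=0,\dots,N-1$, define a path backwards by

$$t^a_m:=a\delta,\qquad t^a_j:=t^a_{j+1}+s_j(t^a_{j+1}).$$

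Then $t^a_m\le m\theta$, and every $t^a_j$ is at most $(L+1)m$. Because each $s_j$ is nondecreasing, induction gives $t^{a+1}_j\ge t^a_j+\delta$.

For each $j$, the $N$ intervals $(t^a_{j+1},t^a_{j+1}+\delta)$ are therefore disjoint. Since $e_j$ is monotone with values in $[0,\nu]$, it follows that $\sum_ad_j(t^a_{j+1})\le\nu$. Summing over $j$, we find one path $(t_j)$ with

$$\frac1m\sum_jd_j(t_{j+1})\le\frac\nu N\le\nu\theta^2.$$

*Telescoping.* Add up (4) along this path, with $t=t_{j+1}$ and $s=r_j$. By the Cauchy–Schwarz inequality,

$$\bigg|I_m(t_m)-I_0(t_m+m\bar r)-\sum_j\Big(J(\hat e_j)-\frac{r_j\hat e_j}2\Big)\bigg|\le Cm\theta.$$

By (2), replacing $t_m$ by $0$ in the first two terms costs at most $\nu m\theta$. ∎

### A.3 Matching bounds

Let $J'$ be the right derivative of $J$, with $J'(\nu):=0$. By Lemma 2, $J'$ is nonincreasing with values in $[0,L/2]$, and

$$J(e')-J'(e)\,e'\le J(e)-J'(e)\,e\qquad\text{for all }e,e'\in[0,\nu].\tag{5}$$

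**Upper bound.** Fix $e\in[0,\nu]$ and take every $s_j$ equal to the constant $r:=2J'(e)$. By (5), each term $J(\hat e_j)-r\hat e_j/2$ is at most $J(e)-re/2$. Proposition 1 gives

$$\frac{I_m(0)}m\le\frac{I_0(mr)}m+J(e)-\frac{re}2+C\theta.$$

Bound the right-hand side by its supremum over $r$, and then minimize over $e$. This yields $I_m(0)/m\le F_m+C\theta$.

**Lower bound.** Take $s_j(t):=2J'(e_j(t))$, which is nondecreasing in $t$. Now $r_j=2J'(\hat e_j)$, so (5) gives $J(\hat e_j)-r_j\hat e_j/2\ge J(e)-r_je/2$ for every $e$. Proposition 1 gives

$$\frac{I_m(0)}m\ge\frac{I_0(m\bar r)}m+J(e)-\frac{\bar re}2-C\theta\qquad\text{for every }e\in[0,\nu].$$

Choose $e=e_0(m\bar r)$. By (2), $\bar r$ then maximizes the concave function $r\mapsto I_0(mr)/m-re/2$. Hence $I_m(0)/m\ge F_m-C\theta$. This proves part (a). ∎

### A.4 Uniformity in the sampling rate

Let $M:=\lceil k^{8/9}\rceil$. For $m\ge M$, part (b) follows from part (a). For $m<M$, we show that both $I_m(0)/m$ and $F_m$ are within $Ck^{-1/9}$ of $J(e_*)$, where $e_*:=e_0(0)$.

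Both quantities are nonincreasing in $m$. For $F_m$, this holds because $I_0$ is concave and $I_0(0)=0$. For $I_m(0)/m$, it holds because the increments

$$I_{j+1}(0)-I_j(0)=h(Y_{j+1}|\phi_{j+1},\mathcal D_j(0))-h(Y_1|\phi_1,\xi)$$

are nonincreasing, as conditioning reduces the differential entropy $h$. It therefore suffices to bound both quantities from above at $m=1$ and from below at $m=M$.

*From above.* Choosing $e=e_*$ in (3) gives $F_1\le J(e_*)$. Under the prior, $\|x\|^2$ and $x\cdot x'$ have means $\nu$ and $\nu-e_*$, and both have variance at most $S^4/k$. Lemma 1 then gives $I_1(0)\le J(e_*)+C/\sqrt k$.

*From below.* Let $\bar e:=e_0(LM)$. In (3), take $r=0$ if $e\ge\bar e$, and $r=L$ otherwise. Since $I_0(LM)\ge LM\bar e/2$, Lemma 2 gives $F_M\ge J(\bar e)$. Moreover,

$$-e_0'(t)=\sum_i\mathbb E\big[\operatorname{Var}(\xi_i|\widetilde Y_i)^2\big]\le\frac{S^2}k\,e_0(t)\le\frac{S^4}k.$$

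Thus $F_M\ge J(e_*)-CM/k\ge J(e_*)-Ck^{-1/9}$. By part (a), $I_M(0)/M$ satisfies a lower bound of the same form. This proves part (b). ∎

## Appendix B. Properties of the output channel

Let $g$ be the standard Gaussian density, so that $P(y|u)=\mathbb E\,g(y-\varphi(u,\mathbf A_1))$. Write $P',P''$ for its derivatives in $u$, and set $\bar P(y):=g\big((|y|-\|\varphi\|_\infty)_+\big)$. Then $g(|y|+\|\varphi\|_\infty)\le P(y|u)\le\bar P(y)$. Together with differentiation under the expectation, this gives, uniformly in $u$,

$$|\ln P|\le C(1+y^2),\qquad|P'|+|P''|\le C(1+y^2)P,\qquad\int(1+y^2)^2\bar P(y)\,dy\le C.\tag{6}$$

The bound on $|\ln P|$ also holds for any mixture of the densities $P(\cdot|u)$. These estimates justify the differentiations and Gaussian integrations by parts below.

For $q\in[0,\nu]$, set $h_q:=h(Y^{(q)}|V)$. Then $I_{P_{\rm out}}(q,\nu)=h_q-h_\nu$.

### B.1 Proof of Lemma 1

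Extend $\langle\cdot\rangle$ so that it also averages over independent standard Gaussians $w,w'$. For $\tau\in[0,1]$, let

$$u:=\sqrt\tau\,\phi\cdot x+\sqrt{1-\tau}\,\big(\sqrt q\,V+\sqrt{\nu-q}\,w\big),$$

and define $u'$ in the same way from $(x',w')$. Set

$$p(y):=\langle P(y|u)\rangle,\qquad H(\tau):=-\mathbb E\int p\ln p\,dy,$$

where $\mathbb E$ is over $\phi$ and $V$. Then $H(0)=h_q$ and $H(1)=h(Y|\phi)$. For $0<\tau<1$,

$$-H'(\tau)=\mathbb E\int(1+\ln p)\,\big\langle P'(y|u)\,\partial_\tau u\big\rangle\,dy.$$

Introduce

$$T_1[f]:=\mathbb E\int(1+\ln p)\,\langle f\,P''(y|u)\rangle\,dy,\qquad T_2[f]:=\mathbb E\int\frac{\langle f\,P'(y|u)P'(y|u')\rangle}{p}\,dy.$$

We integrate by parts the three terms of $\partial_\tau u$. Their contributions to $-2H'(\tau)$ are:

- $T_1[\|x\|^2]+T_2[x\cdot x']$, from $\phi$;
- $-T_1[q]-T_2[q]$, from $V$;
- $-T_1[\nu-q]$, from $w$, which is averaged inside the bracket and so does not act on $p$.

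Therefore

$$-2H'(\tau)=T_1[\|x\|^2-\nu]+T_2[x\cdot x'-q].$$

By (6), $|T_1[f]|\le C\langle|f|\rangle$. By the Cauchy–Schwarz inequality and (6),

$$|\langle f\,P'(y|u)P'(y|u')\rangle|\le\langle f^2\rangle^{1/2}\langle P'(y|u)^2\rangle\le C\langle f^2\rangle^{1/2}(1+y^2)^2\,\bar P(y)\,p(y).$$

Hence $|T_2[f]|\le C\langle f^2\rangle^{1/2}$. Integrating over $\tau$ gives

$$|h(Y|\phi)-h_q|\le C\varepsilon_q(\pi).\tag{7}$$

Now apply (7) to a point mass at $x$, with $q=\nu$, and average over $x\sim\pi$. This gives $|h(Y|\phi,X)-h_\nu|\le C\langle|\|x\|^2-\nu|\rangle$. Subtracting the two estimates proves the lemma. ∎

### B.2 Proof of Lemma 2

It suffices to show that $q\mapsto h_q$ is nonincreasing, Lipschitz and concave. It is nonincreasing because conditioning reduces entropy.

For the Lipschitz bound, take orthonormal vectors $b_0,\dots,b_R$. Let $\pi$ be uniform on the $R$ vectors $\sqrt{q'}\,b_0+\sqrt{\nu-q'}\,b_i$, $1\le i\le R$. Then $\varepsilon_q(\pi)\le|q-q'|+\nu/\sqrt R$ for every $q$. Apply (7) at $q$ and at $q'$, and let $R\to\infty$. This gives $|h_q-h_{q'}|\le C|q-q'|$.

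For concavity, let $B_1,\dots,B_4$ be independent centered Gaussians with variances $q,\eta,\eta,\nu-q-2\eta$. Let $Y\sim P(\cdot|B_1+\dots+B_4)$. By independence of the $B_i$,

$$h_q-h_{q+\eta}=I(B_3;Y|B_1)\le I(B_3;Y,B_2|B_1)=I(B_3;Y|B_1,B_2)=h_{q+\eta}-h_{q+2\eta}.$$

So $q\mapsto h_q$ is midpoint concave. Being continuous, it is concave. ∎

## Appendix C. Concentration of the free entropy

We prove Lemma 3. Write $\mathcal Z=\mathcal Z_j(t)$, and let $\langle\cdot\rangle$ be the posterior average. For each $\mu\le j$, we can factor

$$\mathcal Z=\mathcal Z^{(\mu)}\,p_{\phi_\mu}(Y_\mu),\qquad p_\phi(y):=\int d\pi^{(\mu)}(x)\,P(y|\phi\cdot x).$$

Here $\mathcal Z^{(\mu)}$ and $\pi^{(\mu)}$ are the normalization and the posterior law computed without sample $\mu$.

**Fluctuations at fixed signal.** Given $\xi$, the $j$ samples and $\widetilde Z$ are independent, so the Efron–Stein inequality applies. By (6), each sample contributes at most $\mathbb E[(\ln p_{\phi_\mu}(Y_\mu))^2]\le C$. By the Poincaré inequality, $\widetilde Z$ contributes at most $t\,\mathbb E\|\langle x\rangle\|^2\le t\nu$. Hence

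$$\mathbb E\operatorname{Var}(\ln\mathcal Z\,|\,\xi)\le C(j+t).$$

**Fluctuations due to the signal.** Regard $\ln\mathcal Z$ as a fixed function of the data. Let $G(z^0,\dots,z^j)$ be its expectation when $\widetilde Y$ is generated from the signal $z^0$ and sample $\mu$ from the signal $z^\mu$. All these signals range over $[-S/\sqrt k,S/\sqrt k]^n$. Then $\mathbb E[\ln\mathcal Z|\xi]=G(\xi,\dots,\xi)$.

First, $|\partial G/\partial z^0_i|=t\,|\mathbb E\langle x_i\rangle|\le tS/\sqrt k$. Next, for $\mu\ge1$ and $z=z^\mu$, the part of $G$ that depends on $z$ is $\mathbb E\int P(y|\phi\cdot z)\ln p_\phi(y)\,dy$. We differentiate in $z_i$ and integrate by parts in the $i$-th coordinate $\phi^{i}$ of $\phi$:

$$\frac{\partial G}{\partial z^\mu_i}=\mathbb E\int\Big(z_i\,P''(y|\phi\cdot z)\ln p_\phi(y)+P'(y|\phi\cdot z)\,\partial_{\phi^{i}}\ln p_\phi(y)\Big)dy.$$

By (6), $|\partial_{\phi^{i}}\ln p_\phi(y)|\le C(1+y^2)S/\sqrt k$, and so $|\partial G/\partial z^\mu_i|\le C/\sqrt k$.

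It follows that $\mathbb E[\ln\mathcal Z|\xi]$ is $C(j+t)/\sqrt k$-Lipschitz in each coordinate of $\xi$. The Efron–Stein inequality gives

$$\operatorname{Var}\mathbb E[\ln\mathcal Z|\xi]\le\frac{C(j+t)^2}k\sum_i\operatorname{Var}\xi_i\le\frac{C(j+t)^2}k.$$

Adding the two contributions proves the lemma. ∎

## Appendix D. Concentration of the overlap

We prove Lemma 4. Write $\mathcal D=\mathcal D_j(t)$ and $d=d_j(t)$. Let $\bar x$ and $\Sigma$ be the mean and the covariance of the posterior law $\pi$. Note that $\mathbb E\|\bar x\|^2=q$ and $\mathbb E\operatorname{tr}\Sigma=e_j(t)$.

Consider an extra observation $U=\sqrt\delta\,\xi+Z'$, where $Z'$ is an independent standard Gaussian vector. Set

$$\Lambda:=\ln\Big\langle\exp\Big(\sqrt\delta\,x\cdot U-\frac\delta2\|x\|^2\Big)\Big\rangle .$$

The posterior given $(\mathcal D,U)$ depends on $(\widetilde Y,U)$ only through $(\sqrt t\,\widetilde Y+\sqrt\delta\,U)/\sqrt{t+\delta}$, which is a side observation of strength $t+\delta$. This has two consequences.

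- The variable $\ln\mathcal Z_j(t)+\Lambda$ has the law of $\ln\mathcal Z_j(t+\delta)$. Hence $\mathbb E|\Lambda-\mathbb E\Lambda|\le2\sigma$.
- Let $\iota$ be the mutual information between $\xi$ and $U$ for the realized value of $\mathcal D$. Then $\mathbb E\,\iota=I_j(t+\delta)-I_j(t)$, which is at least $\frac\delta2e_j(t+\delta)$ by (2).

The likelihood ratio of $U$ gives $\iota=\frac\delta2\langle\|x\|^2\rangle-\mathbb E[\Lambda|\mathcal D]$. The quantity that controls the overlap is

$$\Gamma:=\frac\delta2\operatorname{tr}\Sigma-\iota=\mathbb E[\Lambda|\mathcal D]-\frac\delta2\|\bar x\|^2 .\tag{8}$$

By the second point above, $\mathbb E\Gamma\le\delta d/2$.

**Fluctuations under the posterior.** Let $\lambda_i$ be the eigenvalues of $\Sigma$. For $a\ge0$, we have $a-\ln(1+a)\ge\max(0,a/2-1)$. The maximum-entropy inequality therefore gives

$$\Gamma\ge\frac12\sum_i\big(\delta\lambda_i-\ln(1+\delta\lambda_i)\big)\ge\max\Big(0,\ \frac\delta4\|\Sigma\|_{\rm op}-\frac12\Big).$$

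In particular,

$$\mathbb E\|\Sigma\|_{\rm op}\le2d+\frac2\delta.\tag{9}$$

**Fluctuations due to the data.** Center the last expression in (8). Since $\Gamma\ge0$, we have $\mathbb E|\Gamma-\mathbb E\Gamma|\le2\,\mathbb E\Gamma$. Hence

$$\mathbb E\big|\|\bar x\|^2-q\big|\le\frac2\delta\Big(\mathbb E|\Lambda-\mathbb E\Lambda|+2\,\mathbb E\Gamma\Big)\le\frac{4\sigma}\delta+2d.\tag{10}$$

**Conclusion.** Expanding the square gives

$$\langle(x\cdot x'-q)^2\rangle=(\|\bar x\|^2-q)^2+\operatorname{tr}\Sigma^2+2\,\bar x^{\mathsf T}\Sigma\bar x\le(\|\bar x\|^2-q)^2+2\|\Sigma\|_{\rm op}\langle\|x\|^2\rangle.$$

Take square roots and expectations. By (9), (10) and the Cauchy–Schwarz inequality,

$$\mathbb E\big[\langle(x\cdot x'-q)^2\rangle^{1/2}\big]\le\frac{4\sigma}\delta+2d+2\sqrt{\nu\,(d+1/\delta)}.$$

Finally, $d\le S\sqrt d$, and

$$\mathbb E\big\langle\big|\|x\|^2-\nu\big|\big\rangle=\mathbb E\big|\|\xi\|^2-\nu\big|\le\sqrt{n\,\mathbb E\xi_1^4}\le\frac{S^2}{\sqrt k}.$$

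The lemma follows. ∎

## Appendix E. Proof of Theorem 2

By Theorem 1, it suffices to find the limit of (3). Let $\ell:=|\ln\rho|$.

**The input channel.** Let $p$ be the density of $\sqrt sX^*+Z$. Let $\kappa(x)$ be the Kullback–Leibler divergence of $\mathcal N(\sqrt s\,x,1)$ from $p$. Then

$$I_{P_{0,n}}(s)=(1-\rho)\kappa(0)+\rho\,\mathbb E\kappa(X).$$

Fix an atom $x$ of $P_0$. We have $p\ge(1-\rho)g$ and $p\ge\rho P_0(\{x\})\,g(\cdot-\sqrt s\,x)$. Hence, uniformly in $s$,

$$0\le\kappa(0)\le-\ln(1-\rho),\qquad\kappa(x)\le\min(sx^2/2,\ell)+O(1).$$

In the other direction, $p\le g+\rho g(0)$ gives

$$\frac{p(\sqrt s\,x+z)}{g(z)}\le\exp\Big(-\frac{sx^2}2-\sqrt s\,xz\Big)+\exp\Big(-\ell+\frac{z^2}2\Big).$$

Hence $\kappa(x)\ge\min(sx^2/2,\ell)-v_K\sqrt s-2$. Taking $s=\gamma\ell r$, we obtain

$$\frac1\alpha I_{P_{0,n}}\Big(\frac\alpha\rho r\Big)\longrightarrow f(r):=\mathbb E\min\Big(\frac{rX^2}2,\frac1\gamma\Big).$$

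The upper bound is uniform in $r\ge0$, and the lower bound is uniform on bounded sets. Since $f$ is constant for $r\ge2/(\gamma v_1^2)$, the supremum in (3) converges uniformly in $e$. The limit of (3) is therefore

$$F:=\inf_{e\in[0,\nu]}\sup_{r\ge0}\Big\{f(r)+J(e)-\frac{re}2\Big\}.$$

**The variational problem.** Let $a_l:=\mathbb E[X^2\mathbf 1_{\{|X|<v_l\}}]$ and $p_l:=\mathbb P(|X|\ge v_l)$, so that $0=a_1\le\dots\le a_{K+1}=\nu$. For all $r$ and $l$, we have $f(r)\le ra_l/2+p_l/\gamma$. Choosing $e=a_l$ shows that $F\le J(a_l)+p_l/\gamma$.

Conversely, let $e\in[a_l,a_{l+1}]$ and take $r=2/(\gamma v_l^2)$. At this value of $r$, the bound on $f$ is an equality for both $l$ and $l+1$. The concave function $e\mapsto f(r)+J(e)-re/2$ thus equals $J(a_l)+p_l/\gamma$ and $J(a_{l+1})+p_{l+1}/\gamma$ at the two ends of the interval. In between, it is at least the smaller of these two values.

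Hence $F=\min_l\{J(a_l)+p_l/\gamma\}$, which is the announced limit. ∎
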